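# INDECOMPOSABILITY AND WEAK MIXING: A DICHOTOMY FOR MINIMAL PLANE CONTINUA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every minimal homeomorphism of a plane continuum is either weakly mixing or a monotone extension of an irrational rotation of the circle. Nothing is assumed about the continuum, and the homeomorphism need not extend to the plane. In particular, every minimal homeomorphism of an indecomposable plane continuum is weakly mixing, which answers a question of Boroński, Clark and Oprocha. When there are finitely many complementary domains, weak mixing is equivalent to indecomposability. Outside the plane, we show that hereditarily indecomposable minimal continua exist in every dimension and that all of their minimal homeomorphisms are weakly mixing. As applications, we show that the circle is the only distal minimal plane continuum, and we determine when a pseudo-suspension is minimal and weakly mixing.

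## 1. INTRODUCTION

By Poincaré's theorem, a minimal homeomorphism of the circle is conjugate to a rotation. Handel [13] showed that other plane continua behave very differently. He constructed a smooth diffeomorphism with a minimal pseudo-circle and, using a suggestion of Thurston, proved that it has no circle rotation as a factor. Boroński, Clark and Oprocha [4] observed that this makes the example weakly mixing. They combined it with Cantor systems to obtain further weakly mixing minimal sets, called pseudo-suspensions. In all of these examples weak mixing is deduced from the construction. The purpose of this paper is to show that it is forced by the topology of the space.

A *continuum* is a compact connected metric space. Continua carrying dynamics are assumed to have more than one point. A continuum is *decomposable* if it is a union of two proper subcontinua, or equivalently if some proper subcontinuum has interior. Otherwise it is *indecomposable*. It is *hereditarily indecomposable* if any two intersecting subcontinua are nested. We regard plane continua as subsets of the sphere $S^2$. A *cofrontier* is a plane continuum which has exactly two complementary domains and is the boundary of both. A map is *monotone* if its fibers are connected.

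Earlier results on minimal plane continua mostly assume local connectedness, or require the homeomorphism to be defined on the ambient surface. Aarts and Oversteegen [1] proved that the Sierpiński carpet has no minimal homeomorphism, and Biś, Nakayama and Walczak [3] described the locally connected minimal sets of surface homeomorphisms. Hauser and Jäger [14] proved that on a locally connected space the map onto the maximal equicontinuous factor is monotone. Matsumoto and Nakayama [17] studied the complementary domains of minimal continua of sphere homeomorphisms.

The closest work to ours is that of Jäger and Koropecki [15]. They proved that an annulus homeomorphism with irrational rotation number on a decomposable invariant cofrontier is monotonically semi-conjugate there to a rotation. They left the indecomposable case open, and for minimal sets it was posed as [4, Question 11.5].

**QUESTION 1.1.** *Can a minimal homeomorphism of an indecomposable cofrontier have an irrational rotation as a factor?*

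The answer is negative. In fact we determine the possible maximal equicontinuous factors for all plane continua (the proof is completed in Section 6).

**THEOREM 1.2.** *Let $f$ be a minimal homeomorphism of a plane continuum $X$. Then exactly one of the following holds:*

(1) *$f$ is weakly mixing;*

(2) *the maximal equicontinuous factor of $f$ is an irrational rotation of the circle, and the factor map is monotone.*

*In case (2), $X$ is decomposable. Thus every minimal homeomorphism of an indecomposable plane continuum is weakly mixing.*

Here $f$ is defined only on $X$, which may have infinitely many complementary domains. Prime ends and rotation numbers are therefore not available as dynamical tools. Planarity is essential: solenoids and the Denjoy continua in the torus are indecomposable and carry minimal homeomorphisms with rotation factors.

In many situations the topology decides completely which alternative occurs (see Section 7).

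**THEOREM 1.3.** *Let $f$ be a minimal homeomorphism of a plane continuum $X$, and assume one of the following:*

(a) *$X$ has finitely many complementary domains;*

(b) *$X$ is the boundary of two of its complementary domains;*

(c) *$f$ extends to a homeomorphism of $S^2$.*

*Then $f$ is weakly mixing if and only if $X$ is indecomposable.*

In case (c), the existence of a rotation factor for decomposable $X$ also follows from [15] and [17].

One motivation for [4] was Auslander's question whether Handel's homeomorphism has a proximal pair. We can answer this for every plane continuum.

**COROLLARY 1.4.** *If a plane continuum is not a simple closed curve, then each of its minimal homeomorphisms has a proximal pair of distinct points.*

For hereditarily indecomposable continua planarity can be dropped. Such continua exist in every dimension by Bing [2], although by Rogers [20] the homogeneous ones are one-dimensional.

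**THEOREM 1.5.** *Every minimal homeomorphism of a hereditarily indecomposable continuum is weakly mixing. Moreover, every nondegenerate hereditarily indecomposable continuum embeds in a hereditarily indecomposable continuum of the same dimension which admits a minimal homeomorphism.*

This is proved in Section 3. In Section 8 we answer Questions 11.1 and 11.2 of [4] on pseudo-suspensions.

The idea behind Theorem 1.2 is that an eigenfunction creates something resembling a flow. After the components of its fibers are collapsed, every point lies on a path along which the eigenfunction increases at unit speed (Section 4). In the plane these paths can branch only finitely, and an argument of Poincaré–Bendixson type forces some of them to close up (Section 5). Unless the quotient is a single circle, this produces nested simple closed curves in a pattern that minimality forbids.

## 2. PRELIMINARIES

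We refer to [21] for topological dynamics and to [16, 19] for continuum theory. Put $\mathbb T=\mathbb R/\mathbb Z$. A *lift* of a map $\chi\colon K\to\mathbb T$ is a continuous function $K\to\mathbb R$ that equals $\chi$ modulo $1$. On a connected set, two lifts differ by a constant.

2.1. **Minimal continua.** Let $f$ be a minimal homeomorphism of a continuum $X$. Then $f^n$ is minimal for each $n\ne0$, and every invariant probability measure has full support.

An *eigenfunction* is a continuous map $\chi\colon X\to\mathbb T$ with $\chi\circ f=\chi+\alpha$ for a constant $\alpha$. If $\chi$ is not constant, then $\alpha$ is irrational and $\chi$ is onto. The eigenfunctions generate the maximal equicontinuous factor, and $f$ is weakly mixing if and only if they are all constant. In that case all finite products $f\times\dots\times f$ are transitive. Hence, for nonempty open sets $O,W$, the set $\{n: f^n(O)\cap W\neq\emptyset\}$ contains arbitrarily long intervals [11].

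Given an eigenfunction $\chi$ and a subcontinuum $K$, write $|K|$ for the length of the connected set $\chi(K)$. This depends continuously on $K$, and $|f(K)|=|K|$. Using an order arc from $\{x\}$ to $X$, we see that for $0<\delta<|X|$ each point $x$ lies in a continuum $K$ with $|K|=\delta$.

The next lemma extends the classical fact that a minimal continuum has no cut point (cf. [12]).

**LEMMA 2.1.** *If $C\subset X$ is a continuum and $f^n(C)\cap C=\emptyset$ for all $n\ne0$, then $X\setminus C$ is connected.*

*Proof.* Suppose that $X\setminus C$ is the union of disjoint nonempty open sets $U,V$. Then $U\cup C$ and $V\cup C$ are proper subcontinua. Let $\mu$ be an invariant probability measure, and assume $\mu(U)\le\mu(V)$. An open set containing a proper subcontinuum has strictly larger measure, since the difference is open and nonempty.

Fix $n\neq0$. The continuum $f^n(C)$ lies in $U$ or in $V$. In the first case $V\cup C$ misses $f^n(C)$, so it lies in $f^n(U)$ or in $f^n(V)$. Both are impossible by measure. Hence $f^n(C)\subset V$, and $U\cup C$ lies in $f^n(U)$ or in $f^n(V)$. By measure it lies in $f^n(V)$. Thus $U\cap f^n(U)=\emptyset$ for all $n\ne 0$, contradicting minimality. □

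2.2. **Plane topology.** We use two classical theorems.

**THEOREM 2.2** (Eilenberg [9]; see also [16]). *Let $K\subset\mathbb C$ be compact. For $a\notin K$ define $\theta_a\colon K\to\mathbb T$ by $\theta_a(z)=\frac1{2\pi}\arg(z-a)$, and put $\theta_\infty=0$. Every continuous map $K\to\mathbb T$ is the sum of a finite integer combination of maps $\theta_a$ and a map that has a lift. The map $\theta_a-\theta_b$ has a lift if and only if $K$ does not separate $a$ from $b$.*

In particular, $K$ separates $S^2$ exactly when some map $K\to\mathbb T$ has no lift. So this property depends only on the homeomorphism type of $K$.

**THEOREM 2.3** (Moore; see [7, Theorem 25.1]). *The quotient of $S^2$ by an upper semicontinuous decomposition into proper non-separating continua is homeomorphic to $S^2$.*

A continuum $X\subset S^2$ with a minimal homeomorphism is nowhere dense. Indeed, its interior is invariant by invariance of domain, so otherwise $X=S^2$. But every homeomorphism of $S^2$ has a periodic point.

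## 3. Hereditarily indecomposable continua

The first part of Theorem 1.5 follows from a statement that needs neither minimality nor invertibility.

**THEOREM 3.1.** *Let $f$ be a continuous self-map of a hereditarily indecomposable continuum $X$. If $f$ has a nonconstant eigenfunction, then it has a nonconstant continuous invariant function. In particular, no orbit is dense.*

*Proof.* Let $\chi$ be the eigenfunction and fix $0<\delta<|X|$. For $x\in X$ choose a continuum $K\ni x$ with $|K|=\delta$. Any two choices are nested, so they have the same image under $\chi$. This image is the arc
$$\chi(x)+[-a(x),\,\delta-a(x)]$$
for a unique number $a(x)\in[0,\delta]$.

By compactness of the space of subcontinua, the function $a$ has a closed graph, so it is continuous. The continuum $f(K)$ is an admissible choice for $f(x)$, so $a\circ f=a$. Finally, $K$ is an admissible choice for each of its own points, so $a(K)=[0,\delta]$. □

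For the second part we blow up an orbit. The technique of closing the graph of a function that oscillates along one orbit is well known; see [8, 5]. We arrange the oscillation so that it is seen by every nondegenerate continuum through the orbit.

**THEOREM 3.2.** *Let $g$ be a minimal homeomorphism of a hereditarily indecomposable continuum $Y$, and let $K$ be a hereditarily indecomposable continuum. Then $g$ has a minimal extension $f$, with the same entropy, on a hereditarily indecomposable continuum $X$ that contains a copy of $K$ and has dimension $\max(\dim Y,\dim K)$.*

*Proof.* Embed $K$ in the Hilbert cube $Q$. By joining finer and finer chains in $K$ with segments, choose a continuous map $\rho\colon(0,\infty)\to Q$ whose limit set at $0$ is $K$. Fix $y_0\in Y$, let $O$ be its orbit, and put $\varphi(y)=\rho(d(y,y_0))$. Let $X\subset Y\times Q^{\mathbb Z}$ be the closure of
$$\{(y,(\varphi(g^ny))_{n\in\mathbb Z}) : y\notin O\}.$$
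Let $f$ be the product of $g$ and the shift, and let $\pi\colon X\to Y$ be the projection.

Over a point outside $O$ the fiber of $\pi$ is a singleton. A nonempty closed invariant set projects onto $Y$, so it contains all these singletons. Hence $f$ is minimal.

Over $y=g^{-n}(y_0)$ all coordinates except the $n$-th are determined, and the $n$-th lies in $K$. Let $L\subset Y$ be a nondegenerate continuum containing $y$. The numbers $d(g^nz,y_0)$, $z\in L$, fill an interval $[0,s]$, and all but countably many of them come from points $z\notin O$. It follows that $\pi^{-1}(y)$ is a copy of $K$ and lies in the closure of $\pi^{-1}(L\setminus O)$.

Thus $\pi$ is monotone and $X$ is a continuum. Moreover, each subcontinuum $M$ of $X$ either lies in a fiber or equals $\pi^{-1}(\pi (M))$. Since intersecting subcontinua are nested in both $Y$ and $K$, they are nested in $X$.

The space $X$ is the inverse limit of its projections to $Y\times Q^{\{-N,\dots,N\}}$. Each projection is a countable union of compacta that embed in $Y$ or in $K$. Hence $\dim X\le\max(\dim Y,\dim K)$. For the reverse inequality when $\dim Y\le\dim K$, which is the case needed below, use $K\subset X$. In general, apply the construction first with $K$ and then with $Y$ in place of $K$, which adds a copy of $Y$; in the second step choose the orbit to miss the copy of $K$. This is possible because the first extension has orbits consisting of singleton fibers.

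Finally, the nondegenerate fibers of $\pi$ are disjoint and are permuted in one infinite orbit, so they are null for every invariant measure. The entropies agree by the variational principle. □

*Proof of Theorem 1.5.* Apply Theorem 3.1, and then Theorem 3.2 with $g$ equal to Handel's homeomorphism of the pseudo-circle. □

Starting instead from the examples of [4], we obtain minimal examples of positive finite entropy in every dimension.

## 4. Tracks

In this section $f$ is a minimal homeomorphism of an arbitrary continuum $X$, and $\chi$ is a nonconstant eigenfunction. Collapse each component of each fiber of $\chi$ to a point. This gives the monotone-light factorization
$$X\xrightarrow{\ m\ }Y\xrightarrow{\ \ell\ }\mathbb T,\qquad \chi=\ell\circ m,$$
where $m$ is monotone and $\ell$ has totally disconnected fibers. The map $f$ induces a minimal homeomorphism $g$ of the continuum $Y$, with eigenfunction $\ell$. For continua $K\subset Y$, the notation $|K|$ refers to $\ell$. By compactness,
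$$\text{for each }\varepsilon>0\text{ there is }\delta>0\text{ such that } |K|\le\delta\text{ implies }\operatorname{diam}K<\varepsilon. \tag{4.1}$$

**DEFINITION 4.1.** A *track* is a continuous map $\gamma$ from an interval to $Y$ such that $\ell(\gamma(t))-t$ is constant in $\mathbb T$. We write $\Gamma$ for the set of tracks defined on all of $\mathbb R$.

Tracks can be concatenated and shifted in time, and $g$ maps tracks to tracks. By (4.1) they have a common modulus of continuity. So $\Gamma$ is compact in the topology of locally uniform convergence.

**THEOREM 4.2.** *For each $y\in Y$ there is $\gamma\in\Gamma$ with $\gamma(0)=y$.*

*Proof.* For $0<\delta<1$, let $E_\delta$ be the set of points $y$ lying in a continuum $K$ with $\ell(K)=\ell(y)+[0,\delta]$. This set is closed and invariant. It is nonempty, because every continuum with $|K|=\delta$ meets it. Hence $E_\delta=Y$.

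We may therefore choose points $y_0,y_1,\dots$ and continua $K_i\ni y_i,y_{i+1}$ with
$$\ell(K_i)=\ell(y_i)+[0,\delta],\qquad \ell(y_{i+1})=\ell(y_i)+\delta .$$
Put $\gamma_\delta(t)=y_{\lfloor t/\delta\rfloor}$. The points $\gamma_\delta(s)$ and $\gamma_\delta(t)$ lie in a continuum $K$ with $|K|\le|t-s|+\delta$. By (4.1) and the Arzelà–Ascoli argument, a subsequence converges as $\delta\to0$ to a track on $[0,\infty)$.

Shifting this track and taking a further limit shows that $\Gamma\neq\emptyset$. The set $\{\gamma(0):\gamma\in\Gamma\}$ is closed and invariant, so it equals $Y$. □

**LEMMA 4.3.** *Suppose that $Y$ is not a simple closed curve. Then:*

(1) *every subset of $Y$ that meets each fiber of $\ell$ in a finite set has empty interior;*

(2) *there is $\eta\in(0,1)$ such that every continuum $K\subset Y$ with $|K|\le\eta$ has empty interior.*

*Proof.* We first show that all fibers of $\ell$ are infinite. Otherwise let $k<\infty$ be the least cardinality of a fiber. Tracks through distinct points of a fiber remain distinct for a short time. So the set $\{s:\#\ell^{-1}(s)\le k\}$ is closed. It is invariant under an irrational rotation, and hence all fibers have exactly $k$ points. The preimage of a short arc then consists of $k$ disjoint tracks. Thus $\ell$ is a finite covering and $Y$ is a simple closed curve, a contradiction.

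Finitely many iterates of any set with interior cover $Y$, so (1) follows.

Suppose that (2) fails. By minimality, every point then has continuum neighborhoods $K$ with $|K|$ arbitrarily small. By (4.1) all iterates of such a neighborhood are small, so $g$ is equicontinuous. We may thus identify $Y$ with a compact abelian group and, after adding a constant, $\ell$ with a character.

Let $K$ be a continuum neighborhood of $0$ with $|K|<1$. Let $\lambda$ be the lift of $\ell|_K$ with $\lambda(0)=0$, and take $\gamma\in\Gamma$ with $\gamma(0)=0$. The continuous map $y\mapsto y-\gamma(\lambda(y))$ sends $K$ into the totally disconnected group $\ker\ell$, so it vanishes. Since $|\lambda|<1$, we get $K\cap\ker\ell=\{0\}$. Hence $\ker\ell$ is finite, a contradiction. □

## 5. Tracks in the plane

We keep the notation of Section 4 and assume now that $X\subset S^2$.

5.1. **Planarity of the quotient.** Moore's theorem is applied to monotone factors also in [14, 15]. Here there is no ambient dynamics, and Lemma 2.1 takes its place.

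**LEMMA 5.1.** *The continuum $Y$ embeds in the plane. Moreover, only countably many fibers of $m$ separate $S^2$.*

*Proof.* Let $F_y=m^{-1}(y)$. Since $g$ has no periodic points, Lemma 2.1 shows that $X\setminus F_y$ is connected. Let $W_y$ be the component of $S^2\setminus F_y$ containing it, and put $F_y^+=S^2\setminus W_y$. This is a non-separating continuum. It consists of $F_y$ and some complementary domains of $X$ whose boundaries lie in $F_y$. So the sets $F^+_y$ are pairwise disjoint, and only countably many of them differ from $F_y$. Their union is compact, since its complement is a union of complementary domains of $X$.

Fix $p\in X\setminus F_y$. The continuum $F_y^+$ has arbitrarily small closed disc neighborhoods $D$ with $p\notin D$. If $y'$ is close to $y$, then $F_{y'}\subset D$. The connected set $S^2\setminus D$ then misses $F_{y'}$ and contains $p$, so it lies in $W_{y'}$. Hence $F^+_{y'}\subset D$.

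It follows that the sets $F_y^+$, together with the remaining singletons, form an upper semicontinuous decomposition of $S^2$. By Theorem 2.3 the quotient is a sphere containing $Y$. Since $Y$ is minimal, it is not the whole sphere. □

From now on we regard $Y$ as a subset of $\mathbb C$.

5.2. **Finite branching.** For $y\in Y$ and $t\geq 0$ put
$$R_t(y)=\{\gamma(t):\gamma\in\Gamma,\ \gamma(0)=y\}.$$

**LEMMA 5.2.** *If $Y$ is not a simple closed curve, then every set $R_t(y)$ is finite.*

*Proof.* Take $\eta$ from Lemma 4.3. Choose $r>0$ so that the values of $\ell$ at points of $Y$ within distance $r$ differ by less than $\eta/4$. Choose $0<\tau\le\eta/4$ so that tracks of duration $2\tau$ have diameter less than $r/2$. Since $R_{s+t}(y)=\bigcup_{z\in R_s(y)}R_t(z)$, it suffices to treat $0<t\le\tau$.

Let $W$ be the closed disc of radius $r$ about $y$. On $W\cap Y$ the map $\ell-\ell(y)$ has a lift $\lambda$ with values in $(-\eta/4,\eta/4)$.

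Suppose that $R_t(y)$ is infinite. Choose a sequence of tracks starting at $y$ whose positions at time $t$ are distinct and whose positions at time $2t$ converge to a point $p$. Let $B\subset W$ be a closed disc about $p$ with $\lambda>3t/2$ on $B\cap Y$. Select three of these tracks, $\gamma_1,\gamma_2,\gamma_3$, with $\gamma_i(2t)\in B$. Take $0<\sigma<t/2$ so small that the arcs $I_i=\gamma_i[t-\sigma,t+\sigma]$ are pairwise disjoint, and put
$$P=\bigcup_i\gamma_i[0,t-\sigma],\qquad P'=B\cup\bigcup_i\gamma_i[t+\sigma,2t].$$
These sets are arcwise connected. Comparing values of $\lambda$, we see that they are disjoint and that each $I_i$ meets them only at its endpoints.

Join the three initial endpoints by a tree in $P$, and the three final endpoints by a tree in $P'$. We obtain a theta-curve in $W$ whose three edges contain $I_1,I_2,I_3$. One edge lies, apart from its ends, in the bounded domain $\Omega$ enclosed by the other two. Say it is the edge containing $I_2$. Then $\overline\Omega\subset W$, and
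$$O=\{z\in\Omega\cap Y:\lambda(z)<3t/2\}$$
is an open subset of $Y$ containing $\gamma_2(t)$.

Follow a track backwards from a point $z\in O$. As long as the track remains in $W$, the function $\lambda$ decreases at unit speed. So the track reaches $\partial\Omega$ in time less than $\eta/2$, at a point where $\lambda<3t/2$. This point is not in $B$, and so it belongs to $K_0=\bigcup_i\gamma_i[0,2t]$. Therefore $O$ is contained in
$$K=\bigcup\{\gamma[0,\eta/2]:\gamma\in\Gamma,\ \gamma(0)\in K_0\}.$$
The set $K$ is a continuum and $|K|\le2t+\eta/2\le\eta$. This contradicts the choice of $\eta$. □

5.3. **Closed tracks.** By Theorem 2.2 there are points $a_1,\dots,a_k\in\mathbb C\setminus Y$, integers $n_j$ and a continuous function $u\colon Y\to\mathbb R$ with
$$\ell=\sum_{j=1}^k n_j\theta_{a_j}+u \pmod 1. \tag{5.1}$$

**LEMMA 5.3.** *Some track in $\Gamma$ is not injective.*

*Proof.* Let $w_j(\gamma,t)$ be the change of a lift of $\theta_{a_j}\circ\gamma$ from time $0$ to time $t$. By (5.1), the difference $t-\sum_j n_jw_j(\gamma,t)$ is bounded.

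Take an ergodic measure for the time-one shift on $\Gamma$. By the ergodic theorem and the recurrence theorem, there is a recurrent $\gamma\in\Gamma$ such that, for every $j$, the ratio $w_j(\gamma,t)/t$ tends to one limit $\rho_j$ as $t\to\pm\infty$. Since $\sum n_j\rho_j=1$, we can fix $j$ with $\rho_j\ne0$.

Suppose that $\gamma$ is injective. Identify the universal cover of $\mathbb C\setminus\{a_j\}$ with $\mathbb R^2$, so that the deck group is generated by the horizontal unit translation $T$. A lift $\tilde\gamma$ lies in a horizontal strip and runs from one end of the strip to the other. Its image $L$ is a properly embedded line, with an upper and a lower side.

The lines $T^nL$ are pairwise disjoint, and $T$ preserves their vertical order. They are therefore ordered monotonically in $n$. In particular, the closed set $TL\cup T^{-1}L$ separates $L$ from every $T^nL$ with $|n|\ge2$. So some neighborhood of $\tilde\gamma(0)$ misses all the lines $T^nL$ with $n\ne0$.

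On the other hand, $\gamma(t_i)\to\gamma(0)$ for some $t_i\to\infty$. Thus $T^{-k_i}\tilde\gamma(t_i)\to\tilde\gamma(0)$ for suitable integers $k_i$, and $|k_i|\to\infty$ because $\rho_j\neq0$. This is a contradiction. □

The duration of a nontrivial closed track is a positive integer. Let $d$ be the least such duration, and call the image of a closed track of duration $d$ a *cycle*. By the choice of $d$, cycles are simple closed curves. Their union is closed and invariant, so every point of $Y$ lies on a cycle. Since $\ell$ has degree $d\neq0$ on a cycle, (5.1) shows that every cycle encloses at least one of the points $a_j$.

## 6. The dichotomy: proof of Theorem 1.2

**THEOREM 6.1.** *If $X$ is a plane continuum, then $Y$ is a simple closed curve.*

*Proof.* Suppose not. For a cycle $C$, let $N(C)$ be the union of all cycles meeting $C$. This set is closed. If $y\in C$, then each point of $N(C)$ lies in $R_t(y)$ for some $t\in[0,2d]$. Only finitely many such $t$ lead to a given fiber of $\ell$. By Lemma 5.2, the set $N(C)$ therefore meets every fiber in a finite set. This has two consequences.

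(i) A cycle meets only finitely many members of any family of pairwise disjoint cycles. Indeed, every cycle meets every fiber.

(ii) Given a nonempty open set $O\subset Y$ and finitely many cycles, there are infinitely many pairwise disjoint cycles that meet $O$ and miss the given ones. Indeed, the sets $N(C)$ are nowhere dense by Lemma 4.3, so the new cycles can be chosen one at a time.

By (ii) there are five pairwise disjoint cycles that enclose the same nonempty subset of $\{a_1,\dots,a_k\}$. They are nested, and we label them $C_1,\dots,C_5$ from the inside out. The open annulus $A$ between $C_2$ and $C_4$ contains $C_3$ and none of the points $a_j$.

By (ii) again, there are infinitely many pairwise disjoint cycles $D_i$ that meet $A$ and miss $C_2\cup C_4$. They lie in $A$. Each encloses some $a_j$, so each is essential in $A$. Hence each $D_i$ separates the inside of $C_2$ from the outside of $C_4$.

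The cycle $C_3$ separates $C_1$ from $C_5$, so $Y\setminus C_3$ is disconnected. By Lemma 2.1 there is $n\neq0$ with $g^n(C_3)\cap C_3\ne\emptyset$. For every $N$, the set
$$Z_N=C_3\cup g^n(C_3)\cup\dots\cup g^{Nn}(C_3)$$
is then a connected union of finitely many cycles. The inside of $C_2$ and the outside of $C_4$ both meet $Y$, and $g^n$ is minimal. So $Z_N$ meets both of them when $N$ is large. But then $Z_N$ meets every $D_i$, contradicting (i). □

*Proof of Theorem 1.2.* The two alternatives clearly exclude each other. Suppose that $f$ is not weakly mixing, and choose a nonconstant eigenfunction. By Theorem 6.1 and Poincaré's theorem, $m\colon X\to Y$ is a monotone factor map onto an irrational rotation. The preimages of two half-circles show that $X$ is decomposable.

It remains to prove that every eigenfunction $\psi$ of $f$ is constant on the fibers $F_y=m^{-1}(y)$. The set of $y$ for which $\psi|_{F_y}$ has a lift is invariant. It is open, because a lift extends to a neighborhood of $F_y$. It is nonempty by Lemma 5.1 and Theorem 2.2. So it is all of $Y$.

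Choose a lift $u_y$ on each fiber, and define
$$v(x)=\max_{F_y}u_y-u_y(x),\qquad x\in F_y.$$
This does not depend on the choice of lifts, and $v\circ f=v$. Extending lifts to neighborhoods shows that $v$ is upper semicontinuous. The set where $v$ attains its maximum is nonempty, closed and invariant, so $v$ is constant. Since $v$ has a zero on each fiber, $v=0$. Thus $\psi$ is constant on fibers. □

*Proof of Corollary 1.4.* Suppose that $f$ is minimal and distal, and that $X$ is not a simple closed curve. A weakly mixing homeomorphism has proximal pairs, so we are in case (2) of Theorem 1.2, and $m$ is not injective.

We use two results of Furstenberg [10]. Factor maps between minimal distal systems are open, and every proper factor of such a system has a nontrivial isometric extension that is still a factor. So we have factor maps $X\to Z\to Y$, where the fibers $Z_y$ of $Z\to Y$ are nondegenerate homogeneous spaces of compact groups.

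By Lemma 5.1 some fiber $F_y$ does not separate the sphere. Being also nowhere dense, it is tree-like. It maps openly onto $Z_y$, which in turn maps openly onto a nondegenerate homogeneous space $M$ of a compact Lie group. Then $M$ is a connected closed manifold of positive dimension. But open images of tree-like continua are tree-like by McLean's theorem [18], a contradiction. □

For homeomorphisms of the plane that are minimal and almost periodic on a continuum, the conclusion that it is a simple closed curve goes back to [6].

## 7. Decomposable continua: proof of Theorem 1.3

By Theorem 1.2 we only have to show that weak mixing implies indecomposability. We begin with two lemmas that do not use planarity.

**LEMMA 7.1.** *Let $f$ be a minimal weakly mixing homeomorphism of a continuum $X$. Suppose that some map $\psi\colon X\to\mathbb T$ has no lift, but has a lift on every proper subcontinuum. Then $X$ is indecomposable.*

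*Proof.* Suppose that $X=A\cup B$, where $A$ and $B$ are proper subcontinua. Then $V=X\setminus B\subset A$ and $W=X\setminus A$ are nonempty open sets.

We claim that for every point $e$ and every nonempty open set $O$, some continuum neighborhood of $e$ does not contain $O$. The times $n$ with $f^n(e)\in V$ have bounded gaps, while the times with $f^n(O)\cap W\ne\emptyset$ contain arbitrarily long intervals. For a common time $n$, the continuum $f^{-n}(A)$ is as claimed.

Let $u$ and $v$ be lifts of $\psi$ on $A$ and $B$. Since $\psi$ has no lift, the integer-valued function $u-v$ takes different values at two points $e_0,e_1\in A\cap B$. Applying the claim twice, enlarge $A$ to a proper subcontinuum $A'$ that has $e_0$ and $e_1$ in its interior. Enlarge $B$ to $B'$ in the same way. The lifts extend to $A'$ and $B'$. So there are nonempty open sets $O_0,O_1\subset A'\cap B'$ on which $u-v$ takes different constant values.

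The fourfold product of $f$ is transitive. Hence there is $n$ such that $f^n(O_0)$ and $f^n(O_1)$ meet $V$, while $f^n(X\setminus A')$ and $f^n(X\setminus B')$ meet $W$. The continuum $K=f^{-n}(A)$ then meets $O_0$ and $O_1$, and both $A'\cup K$ and $B'\cup K$ are proper subcontinua. The lifts $u$ and $v$ extend to these continua. Their difference is constant on $K$, a contradiction. □

**LEMMA 7.2.** *If a continuum $X$ admits a minimal homeomorphism, and any two subcontinua of $X$ have connected intersection, then $X$ is indecomposable.*

*Proof.* Suppose that subcontinua $K_1,K_2,K_3$ intersect pairwise. Then $K_1\cap(K_2\cup K_3)$ is connected, so $K_1\cap K_2\cap K_3\ne\emptyset$. By induction and compactness, every pairwise intersecting family of subcontinua has a common point.

Let $\mu$ be an invariant probability measure. The subcontinua of measure at least $1/2$ intersect pairwise, because $X$ is connected and $\mu$ has full support. Their intersection is nonempty, closed and invariant, so it equals $X$. Thus every proper subcontinuum has measure less than $1/2$, and two of them cannot cover $X$. □

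*Proof of Theorem 1.3.* Let $f$ be weakly mixing.

In case (b), choose points $a,b$ in the two domains. Then $X$ separates $a$ from $b$, and no proper closed subset of $X$ does. By Theorem 2.2, Lemma 7.1 applies to $\theta_a-\theta_b$.

In case (c), the square of the extension preserves orientation and has $X$ as a minimal set. Matsumoto and Nakayama [17] proved that an orientation preserving homeomorphism of $S^2$ with a minimal continuum leaves exactly two complementary domains of that continuum invariant. The boundaries of these domains are closed and invariant, so both equal $X$. We are in case (b).

In case (a), suppose first that $X$ does not separate $S^2$. Since $X$ is nowhere dense, no closed subset of $X$ separates either. By Janiszewski's theorem, the union of two continua with disconnected intersection separates the sphere. So Lemma 7.2 applies.

Suppose next that $X$ separates $S^2$, and choose one point in each complementary domain. A subcontinuum of $X$ separates the sphere exactly when it separates two of these finitely many points. By Zorn's lemma there is a separating subcontinuum $Z$ that is minimal under inclusion. It is the boundary of each of its complementary domains. So $Z=\overline D\cap\overline{D'}$ for two such domains $D,D'$.

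Each of $\overline D$ and $\overline{D'}$ is the closure of a union of complementary domains of $X$. Hence there are only finitely many possible $Z$. By Theorem 2.2, $f$ permutes them. So $Z$ is periodic, and therefore $Z=X$. We are again in case (b). □

## 8. Pseudo-suspensions

Let $\mathbb A=[0,1]\times\mathbb T$, and let $q\colon[0,1]\times\mathbb R\to\mathbb A$ be the universal covering, with deck generator $T$. Let $\Psi\subset\operatorname{Int}\mathbb A$ be an essential cofrontier which is a minimal set of a homeomorphism $H$ isotopic to the identity. Put $\widetilde\Psi=q^{-1}(\Psi)$. Fix a lift $\widetilde H$, and assume that its average displacements converge uniformly on $\widetilde\Psi$ to a nonzero rotation number. For the Handel–Anosov–Katok homeomorphisms of [4], uniform convergence is [4, Theorem 2.4], and the lift can always be chosen so that the limit is nonzero.

The set $\widetilde\Psi$ is the boundary of each of its two complementary domains in the strip. So it separates the two boundary lines, and no proper closed subset of it does. In particular it is connected (cf. [15, Section 2]).

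Let $h$ be a minimal homeomorphism of the Cantor set $C$. The *pseudo-suspension* of [4] is the continuum
$$\Psi_C=(\widetilde\Psi\times C)/\langle T\times h^{-1}\rangle,$$
with the homeomorphism $H_C$ induced by $\widetilde H\times\mathrm{id}$. Questions 11.1 and 11.2 of [4] ask for which $h$ the map $H_C$ is minimal or weakly mixing, and whether minimality can fail when $h$ is weakly mixing.

To answer them, we exchange the roles of $\widetilde H$ and $T$, as in the renormalization of circle maps. The map $\widetilde H$ acts properly discontinuously and cocompactly on $\widetilde\Psi$. So $\Psi^*=\widetilde\Psi/\langle\widetilde H\rangle$ is a continuum, and $T$ induces a homeomorphism $H^*$ of it. Closed invariant sets of $H|_\Psi$ and of $H^*$ correspond to the same subsets of $\widetilde\Psi$, so $H^*$ is minimal.

**THEOREM 8.1.**

(1) *$H_C$ is minimal if and only if $H^*\times h^{-1}$ is minimal.*

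(2) *If $H|_\Psi$ is weakly mixing and $H_C$ is minimal, then $H_C$ is weakly mixing.*

(3) *If $H|_\Psi$ is weakly mixing, then there is a minimal weakly mixing $h$ for which $H_C$ is not minimal.*

Let $G$ be the group generated by $\widetilde H\times\mathrm{id}$ and $T\times h^{-1}$, acting on $E=\widetilde\Psi\times C$. We call the sets $\widetilde\Psi\times\{c\}$ *leaves*. In the next lemma $C$ may also be a single point.

**LEMMA 8.2.** *Suppose that $G$ acts minimally on $E$. Let $u\colon E\to\mathbb R$ be continuous and proper, and suppose that $u\circ\phi-u$ is constant on each leaf for every $\phi\in G$. Then $\Psi$ is decomposable.*

*Proof.* On a leaf, $\widetilde H$ changes $u$ by a constant, which is nonzero by properness. So $u$ tends to $+\infty$ at one end of the leaf and to $-\infty$ at the other.

Fix $\delta>0$. By boundary bumping and the use of an order arc, there is a continuum in $E$ whose image under $u$ has length $\delta$. Consider the points $p$ lying in a continuum $K$ with $u(K)=u(p)+[0,\delta]$. They form a nonempty $G$-invariant set, which is closed by properness. So this set is $E$. The same holds with $[-\delta,0]$ in place of $[0,\delta]$.

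Identify one leaf with $\widetilde\Psi$. We obtain continua $K_i\subset\widetilde\Psi$, $i\in\mathbb Z$, with
$$K_i\cap K_{i+1}\neq\emptyset,\qquad u(K_i)=[i\delta,(i+1)\delta].$$
Their union is closed and connected, and runs from one end of the strip to the other. It therefore separates the boundary lines, so it equals $\widetilde\Psi$. Consequently $K_i$ contains every point of the leaf where $i\delta<u<(i+1)\delta$, and so it has interior.

Fix $z\in\Psi$. Only finitely many points of $q^{-1}(z)$ satisfy $0\le u\le1$. If $\delta$ is small enough, some $K_i$ therefore misses $q^{-1}(z)$. Then $q(K_i)$ is a proper subcontinuum of $\Psi$ with interior. □

*Proof of Theorem 8.1.* The closed invariant sets of $H_C$, and those of $H^*\times h^{-1}$, both correspond to the closed $G$-invariant subsets of $E$. This proves (1).

Next we show that a continuous map $\chi\colon E\to\mathbb T$ has a lift whenever $\chi\circ(T\times h^{-1})-\chi$ is constant. By compactness, the maps $\chi(\cdot,c)$ are uniformly equicontinuous. Averaging nearby values with a $T$-invariant partition of unity gives a continuous map on $N\times C$ that is uniformly close to $\chi$ on $E$. Here $N$ can be taken to be the preimage of a thin essential open annulus around $\Psi$. Since $N$ is simply connected and $C$ is zero-dimensional, this map has a lift. Hence so does $\chi$.

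Assume now that $H|_\Psi$ is weakly mixing. By Theorem 1.3, $\Psi$ is indecomposable.

Suppose that $H_C$ is minimal and has a nonconstant eigenfunction. Pull it back to $E$, and let $u$ be a lift. On each leaf, $\widetilde H$ changes $u$ by an irrational constant, which depends continuously on the leaf. So $u$ is proper, and Lemma 8.2 shows that $\Psi$ is decomposable. This contradiction proves (2).

Similarly, a nonconstant eigenfunction of $H^*$ would pull back to a map on $\widetilde\Psi$ with a lift $u$. The map $T$ would change $u$ by an irrational constant, so $u$ would be proper. Lemma 8.2, with $C$ a point, excludes this. Thus $H^*$ is weakly mixing.

Let $\sigma\colon C\to C$ be a minimal almost one-to-one extension of $H^*$ on the Cantor set. Such an extension is obtained by coding orbits with a countable base of open sets. Points in the same fiber are proximal, so every eigenfunction of $\sigma$ descends to $H^*$. Hence $\sigma$ is weakly mixing. The graph of the factor map is a proper closed invariant set of $H^*\times\sigma$. By (1), the homeomorphism $h=\sigma^{-1}$ proves (3). □

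## 9. Concluding remarks

Theorem 1.2 holds for all plane continua, but we have proved the equivalence of weak mixing and indecomposability only under the hypotheses of Theorem 1.3.

**QUESTION 9.1.** *Can a decomposable plane continuum admit a minimal weakly mixing homeomorphism?*

An example would have infinitely many complementary domains, and the homeomorphism would not extend to the sphere under any embedding.

Our results also do not decide whether a minimal plane continuum must separate the plane.

**QUESTION 9.2.** *Can a non-separating plane continuum admit a minimal homeomorphism?*

By Lemma 7.2 and Theorem 1.2, such a continuum would be indecomposable and the homeomorphism weakly mixing. It would also be a counterexample to the plane fixed point problem.
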